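# Dehn twists and toral relatively hyperbolic groups: a proof without the Rips machine or JSJ theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groves proved that the modular group of a toral relatively hyperbolic group has finite index in its automorphism group. We give a short proof that uses neither the structure theory of actions on ℝ-trees nor JSJ decompositions. A single inequality replaces the case analysis of the shortening argument, and a spanning-forest rule replaces the Rips machine.

## 1. Introduction

A group is *toral relatively hyperbolic* if it is torsion-free and hyperbolic relative to finitely many finitely generated free abelian subgroups.

Suppose that a group $G$ splits over an abelian subgroup $C$, and let $c\in C$. If $G=A*_CB$, the *Dehn twist* by $c$ fixes $A$ and conjugates $B$ by $c$. If $G=A*_C$, it fixes $A$ and sends the stable letter $t$ to $tc$. Let $\operatorname{Tw}(G)$ be the group generated by Dehn twists and inner automorphisms. It is normal in $\operatorname{Aut}(G)$. The modular group $\operatorname{Mod}(G)$ of [Gr] is generated by $\operatorname{Tw}(G)$ and the generalised Dehn twists, which come from abelian vertex groups.

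**Theorem.** *If $G$ is toral relatively hyperbolic, then $\operatorname{Tw}(G)$, and hence $\operatorname{Mod}(G)$, has finite index in $\operatorname{Aut}(G)$.*

We do not assume that $G$ is freely indecomposable.

### Previous proofs

The hyperbolic case is due to Rips and Sela [RS], and the toral case to Groves [Gr]. Groves extracts an ℝ-tree from a tree-graded asymptotic cone and decomposes it by Rips theory. He then shortens automorphisms separately in the surface case, two axial cases and eight discrete cases.

Guirardel and Levitt [GL2, §§4–5] give the most economical proof I know, together with a finer description of $\operatorname{Out}(G)$ for one-ended $G$. They use the canonical JSJ decomposition, the description of its flexible vertices, and a relative splitting theorem that rests on the Rips machine [BF]. Fioravanti's recent work on special groups [Fi] also uses the Rips machine and a shortening argument.

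### What is new

The proof is new, not the theorem. It has three main points.

1. **Only vertex groups need to be shortened.** After Dehn twists, the length of an automorphism is linearly bounded by its displacements on the vertex groups of any fixed abelian splitting (Proposition B). So we can halve lengths, and no delicate comparison is needed.
2. **No classification of actions is needed.** In the cusped space, noncyclic abelian subgroups become elliptic in the limit, which excludes axial behaviour. We do not need to preserve the dual tree of a band complex, so a band with a free edge can simply be collapsed.
3. **One explicit rule makes the leaves into trees.** In every cycle, delete the edge nearest a side of its band. This proves the case of Gaboriau's theorem on independent generators [Ga] that we need.

Several ideas are borrowed. The limiting tree is that of Bestvina and Paulin [Pa], used for relatively hyperbolic groups in [BS]. Shortest coset representatives and short transversals on surfaces come from [RS], and the tree of cylinders from [GL1]. Band complexes are due to Rips. The analysis of finite leaves (after Imanishi), the narrowing of bands and the Euler characteristic count follow [GLP]. We prove what we need of these.

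### Quoted results

Besides Bass–Serre theory and elementary hyperbolic geometry, we use four standard facts. Let $G$ be toral relatively hyperbolic. We may assume that its peripheral subgroups $P_i$ are noncyclic.

**(F1)** $G$ is finitely presented. The centraliser $Z(g)$ of each $g\ne1$ is malnormal, and is either cyclic or conjugate to exactly one $P_i$ [O1, O2]. In particular, commutation is transitive on nontrivial elements. Free factors of $G$ are undistorted, hence toral relatively hyperbolic [Hr, Theorems 1.2 and 1.5].

**(F2)** The *cusped space* $X$ is a Cayley graph of $G$ with a *horoball* attached to each coset $gP_i$. This horoball has vertex set $gP_i\times\{0,1,2,\dots\}$, with level $0$ identified with the coset. Its edges join $(x,k)$ to $(x,k+1)$, and join $(x,k)$ to $(y,k)$ when $x,y$ are at distance at most $2^k$ in the word metric of $P_i$. The graph $X$ is locally finite and Gromov hyperbolic. Write $|g|=d_X(1,g)$, and let $\|\cdot\|$ be a Euclidean norm on $P_i$. Then
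$$|p|\asymp\log(1+\|p\|)\qquad(p\in P_i).\tag{1}$$
See [GM, Theorem 3.25, Lemmas 3.10 and 3.26].

**(F3)** (Dehn, Lickorish.) For a compact connected surface $\Sigma$, twists about two-sided simple closed curves generate a finite-index subgroup of $\pi_0\operatorname{Homeo}(\Sigma)$. Isotopies need not fix the boundary.

See [FM, Li] for closed surfaces. The general case, orientable or not, follows by adding punctures with the Birman exact sequence. Indeed, pushing a puncture around a two-sided simple loop is a product of two twists, and such loops normally generate a subgroup of index at most two in the fundamental group.

**(F4)** (Fouxe-Rabinovitch [FR].) Let $G=G_1*\dots*G_r$ with freely indecomposable, possibly cyclic, factors. Then $\operatorname{Aut}(G)$ is generated by automorphisms of the factors, permutations of isomorphic factors, conjugations of one factor by an element of another, and transvections $x\mapsto xg$. Here $x$ generates a cyclic factor and $g$ lies in another factor.

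## 2. Estimates in the cusped space

For a finite set $S$ of isometries of a space $Y$, put
$$\lambda_Y(S)=\inf_{y\in Y}\max_{s\in S}d(y,sy).$$
A subset of $G$ is *parabolic* if it lies in a conjugate of some $P_i$, that is, if it preserves a horoball. By (F1), a nontrivial element preserves at most one horoball. We use two observations.

**Thick or thin.** Let $x\in X$ and $r\ge0$. If $x$ is within $r+1$ of some $g\in G$, then every $u$ moving $x$ by at most $r$ satisfies $|g^{-1}ug|\le3r+2$. Otherwise $x$ lies in a horoball that every such $u$ preserves, since $[x,ux]$ misses $G$.

**Shifts.** There is $\kappa\ge1$ with the following property. If an isometry $g$ moves both ends of a geodesic $\gamma:[0,\ell]\to X$ by at most $R$, where $R\ge\kappa$, then for some $\tau_g\in[-R,R]$,
$$d\big(g\gamma(t),\gamma(t+\tau_g)\big)\le\kappa\qquad(3R\le t\le\ell-3R).\tag{2}$$
This is tree approximation for the four endpoints of $\gamma$ and $g\gamma$.

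**Lemma 1.** *There is a constant $C$ such that:*

(a) *Every finite non-parabolic set $S$ has a conjugate whose elements have length at most $3\lambda_X(S)+5$.*

(b) *Nontrivial conjugate elements $u,v$ have a conjugator of length at most $C(|u|+|v|)$.*

(c) *If $u\ne1$ is conjugate into $P_i$, then $g^{-1}ug\in P_i$ for some $g$ with $|g|\le C|u|$.*

(d) *If $g,h\in G$ move both $x$ and $y$ by at most $R$, where $R\geq 1$ and $d(x,y)>CR$, then $g$ and $h$ commute.*

*Proof.* Part (a) is the thick-or-thin alternative with $r=\lambda_X(S)+1$.

For (b) and (c), suppose that $c\ne1$ moves $x$ and $y$ by at most $R$, where $R\ge\kappa$. Replace $y$ by a point of $Z(c)y$ nearest to $x$, and let $\gamma:[0,\ell]\to X$ be a geodesic from $x$ to $y$. Minimality gives
$$d(z\gamma(s),\gamma(t))\ge|s-t|\qquad(z\in Z(c)).\tag{3}$$
Suppose that $\ell\ge6R$. By (2) and (3), $|\tau_c|\le\kappa$. So $c$ moves $\gamma(t)$ by at most $2\kappa$ for all $t\in[3R,\ell-3R]$.

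Consider those $t$ in this range for which $\gamma(t)$ is within $2\kappa+1$ of some $g_t\in G$. The elements $g_t^{-1}cg_t$ lie in a fixed finite set. If $s$ and $t$ give the same element, then $g_tg_s^{-1}\in Z(c)$, and (3) gives $|s-t|\le4\kappa+2$. So these parameters form a set of uniformly bounded measure. For every other $t$ in the range, $\gamma(t)$ lies in the horoball preserved by $c$.

Thus either $\ell=O(R)$, or $c$ preserves a horoball within $O(R)$ of both $x$ and $y$.

For (b), write $v=gug^{-1}$ and take $c=v$, $x=1$, $y=g$. In the second alternative, $x$ and $y$ are within $O(R)$ of the coset bounding the horoball, and $Z(c)$ acts transitively on this coset. So $\ell=O(R)$ in both cases. For (c), take $c=u$ and $x=1$, and let $y$ be a point of the horoball of $u$ that $u$ moves by at most $1$. In both cases the bounding coset comes within $O(R)$ of $1$.

For (d), we may assume that $R\ge\kappa$ and $h\neq1$. Let $N$ be the number of elements of length at most $12\kappa+2$, and suppose that $d(x,y)\ge20(N+1)R$. The shifts in (2) cancel in a commutator. Hence the elements $[g,h^j]$ with $1\le j\le N+1$ move the midpoint of $[x,y]$ by at most $4\kappa$.

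In the thick case, two of these commutators coincide. Then $g$ commutes with a nontrivial power of $h$, and so with $h$. In the thin case, they all lie in a conjugate $M$ of some $P_i$. If $[g,h]\ne1$, then malnormality and the identity $[g,h^2]=[g,h]\,h[g,h]h^{-1}$ give $h\in M$. Then $ghg^{-1}\in M$, so $g\in M$. This is absurd, since $M$ is abelian. ∎

## 3. The theorem follows from two propositions

In both propositions $G$ is toral relatively hyperbolic. An *abelian splitting* is a finite graph of groups decomposition, possibly trivial, with abelian edge groups.

**Proposition A (shrinking).** *Let $G$ act on an ℝ-tree $T$. Suppose that pointwise stabilisers of arcs are abelian and that every noncyclic abelian subgroup fixes a point. Then $G$ has an abelian splitting, with finite generating sets $S_1,\dots,S_m$ for its vertex groups, such that for every $\varepsilon>0$ some $\alpha\in\operatorname{Tw}(G)$ satisfies*
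$$\max_j\lambda_T(\alpha(S_j))<\varepsilon.$$

Fix a finite generating set $S$ of $G$, and put $\ell(h)=\max_{s\in S}|h(s)|$ for $h\in\operatorname{Aut}(G)$.

**Proposition B (gluing).** *Let $G$ be nonabelian and freely indecomposable. Let $S_1,\dots,S_m$ be finite generating sets for the vertex groups of an abelian splitting. There is $K>0$ such that for every $h\in\operatorname{Aut}(G)$ some $\beta\in\operatorname{Tw}(G)$ satisfies*
$$\ell(h\beta)\le K\Big(1+\max_j\lambda_X(h(S_j))\Big).$$

*Proof of the Theorem.* If $G=\mathbb Z^n$, then elementary matrices are Dehn twists, so $\operatorname{Tw}(G)\supseteq SL_n(\mathbb Z)$.

Next let $G$ be nonabelian and freely indecomposable, and suppose that the index is infinite. Choose automorphisms $h_n$ in distinct cosets of $\operatorname{Tw}(G)$, each minimising $\ell$ in its coset. Since $X$ is locally finite, $\ell_n=\ell(h_n)\to\infty$. Fix a nonprincipal ultrafilter $\omega$. The ultralimit of $(X,d/\ell_n,1)$ is an ℝ-tree $T$, on which $G$ acts through the $h_n$.

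Arc stabilisers are abelian by Lemma 1(d). Let $A\le G$ be noncyclic abelian. By (F1) and Lemma 1(c), there are elements $g_n$ of length $O(\ell_n)$ such that $g_n^{-1}h_n(A)g_n$ lies in some $P_i$. By (1), the images of a fixed finite generating set of $A$ move a horoball vertex $(g_n,k_n)$ by at most $1$, for some $k_n=O(\ell_n)$. These vertices define a point of $T$ fixed by $A$.

Take the splitting given by Proposition A and its constant $K$ from Proposition B. Then take $\alpha$ for $\varepsilon=1/(2K)$. For $\omega$-almost every $n$ we have $\lambda_X(h_n\alpha(S_j))<\varepsilon\ell_n$ for all $j$. Applying Proposition B to $h_n\alpha$ gives $\beta_n\in\operatorname{Tw}(G)$ with
$$\ell(h_n\alpha\beta_n)\le K+\ell_n/2.$$
For large $n$ this contradicts minimality.

Finally, write a general $G$ as in (F4). For $1\ne g\in A$, we have the splittings
$$A*B=A*_{\langle g\rangle}(\langle g\rangle*B),\qquad A*\langle x\rangle=\big\langle A*\langle g'\rangle,\ x\ \big|\ xgx^{-1}=g'\big\rangle.$$
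They show that conjugating just one of $A,B$ by $g$ is an element of $\operatorname{Tw}(G)$, and so is the transvection $x\mapsto xg$. A Dehn twist of a factor $G_i$ extends to one of $G$: add the other factors to the vertex group that it fixes. Hence $\prod\operatorname{Tw}(G_i)\le\operatorname{Tw}(G)$. By (F4), the group generated by factor automorphisms and permutations maps onto $\operatorname{Aut}(G)/\operatorname{Tw}(G)$. By the previous cases, it contains $\prod\operatorname{Tw}(G_i)$ with finite index. ∎

## 4. Proof of Proposition B

Put $R=1+\max_j\lambda_X(h(S_j))$. Call an element *small* if its length is $O(R)$. Implied constants, and all objects called *fixed*, are independent of $h$.

**Step 1: make centralisers into vertex groups.** If $G$ fixes a vertex of the Bass–Serre tree, Lemma 1(a) gives the result with $\beta$ inner. Otherwise pass to the minimal subtree $\Lambda$. Its edge stabilisers are nontrivial, because $G$ is freely indecomposable.

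Colour each edge by the maximal abelian subgroup containing its stabiliser. Commuting elliptic elements have intersecting fixed trees, so the edges of each colour form a subtree. Joining each vertex of $\Lambda$ to the colours of its incident edges therefore gives a bipartite tree. A vertex of $\Lambda$ with abelian stabiliser sees only one colour, so we may delete all such vertices. By malnormality, the stabiliser of a colour $M$ is $M$.

The quotient is a finite bipartite graph of groups. Each edge $e$ runs from a vertex $w$ with $G_w$ maximal abelian to a vertex $v$ with $G_v$ nonabelian. Realise the vertex groups in $G$ using a maximal subtree. Then $e$ has a nontrivial edge group $G_e\le G_v$ and an element $t_e\in G$ with $t_eG_et_e^{-1}\le G_w$.

**Step 2: make each vertex group small.** We claim that, after precomposing $h$ with Dehn twists, there is an element $g_u\in G$ for each vertex $u$ such that
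$$g_uh(a)g_u^{-1}\ \text{ is small for each fixed }a\in G_u.\tag{4}$$

If $G_u$ is nonabelian, it is a vertex stabiliser of $\Lambda$. If it is cyclic, it also fixes a vertex of $\Lambda$, since a nontrivial subgroup does. In both cases $h(G_u)$ is non-parabolic, and Lemma 1(a) gives (4).

Now let $G_w\cong\mathbb Z^n$ with $n\ge2$. Choose $g_w$ so that $\theta(a)=g_wh(a)g_w^{-1}$ maps $G_w$ onto some $P_i=\mathbb Z^n$. If $a$ is a fixed element of an incident edge group, then $\theta(a)$ has a small conjugate, by (4) at the neighbouring vertex. Distinct elements of $P_i$ are not conjugate, so $\theta(a)$ is itself small by Lemma 1(c). By (1), being small in $P_i$ means having norm at most $e^{O(R)}$.

Fix a basis $a_1,\dots,a_n$ of $G_w$ such that the incident edge groups generate a finite-index subgroup of $\langle a_1,\dots,a_k\rangle$. Then $b_j=\theta(a_j)$ is small for $j\le k$.

These vectors extend to a small basis $b_1,\dots,b_n$ of $\mathbb Z^n$ by the usual lattice argument. First complete them by standard basis vectors to a real basis $p_1,\dots,p_n$. For $j>k$, take a lattice vector in the span of $p_1,\dots,p_j$ with least positive $p_j$-coordinate, and reduce its other coordinates modulo $1$. The resulting vector $b_j$ has norm at most $\sum_i\|p_i\|$.

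Define $\sigma\in\operatorname{Aut}(G_w)$ by $\sigma(a_j)=\theta^{-1}(b_j)$. If $k<n$, choose the sign of $b_n$ so that $\det\sigma=1$. Then $\sigma$ is a product of elementary maps $a_j\mapsto a_ja_l^{\pm1}$ with $j>k$ and $l\ne j$. Each of these extends to $G$, fixing the other vertex groups and all the $t_e$. The extension is a Dehn twist, because $G$ is an HNN extension over $\langle a_i:i\ne j\rangle$ with stable letter $a_j$. Replacing $h$ by $h\sigma$, for each such $w$ in turn, proves (4).

**Step 3: make each edge small.** For an edge $e$ from $w$ to $v$, fix $1\ne c\in G_e$. The elements
$$g_vh(c)g_v^{-1}\quad\text{and}\quad g_wh(t_ect_e^{-1})g_w^{-1}$$
are small and conjugate. By Lemma 1(b), some small element conjugates the first to the second. Since $h$ is onto, we can write it as
$$g_w\,h(z_et_e)\,g_v^{-1}.\tag{5}$$
Then $z_e$ centralises $t_ect_e^{-1}$, so $z_e\in G_w$.

Represent elements of $G$ by loops $a_0e_1^{\pm1}a_1\cdots e_r^{\pm1}a_r$ in the graph of groups, based at a vertex $u_0$. Let $\beta$ be the automorphism that replaces each letter $e$ by $z_ee$. Each single replacement is a Dehn twist, up to an inner automorphism. To see this, subdivide $e$, give the new vertex and the half-edge next to $w$ the group $G_w$, and twist on that half-edge.

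Fix a loop representing each $s\in S$. Inserting $g_u^{-1}g_u$ between consecutive letters writes $g_{u_0}h\beta(s)g_{u_0}^{-1}$ as a product of a fixed number of elements (4), elements (5) and their inverses. It is therefore small. Absorbing the conjugation into $\beta$ finishes the proof. ∎

## 5. Proof of Proposition A

### 5.1. Bands and leaves

A *band system* consists of a finite disjoint union $D$ of nondegenerate compact intervals and finitely many *bands* $I\times[0,1]$. The two *bases* $I\times\{0\}$ and $I\times\{1\}$ of a band are glued isometrically to subintervals of $D$. Its *width* is $|I|>0$. Its *fibres* are the segments $\{x\}\times[0,1]$, and the two extreme fibres are its *sides*.

To avoid singular leaves, we use germs. An interval $[a,b]$ has *germs* $x^+$ for $a\le x<b$ and $x^-$ for $a<x\le b$. Read $x^\pm$ as $x\pm\eta$, where $\eta>0$ is sufficiently small for the finite configuration at hand. We use compactness in the following form: if every germ of $[a,b]$ is a germ of some member of a collection of intervals, then finitely many members cover $[a,b]$.

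Let $\mathcal L$ be the graph whose vertices are the germs of $D$. Each band $I\times[0,1]$ contributes one edge for each germ of $I$, joining the corresponding germs of its bases. This graph is locally finite, and its components are called *leaves*. For $t>0$, let $\mathcal L_t\subseteq\mathcal L$ be the graph obtained by shaving a strip of width $t$ from both sides of every band, leaving $D$ unchanged.

A finite connected subgraph $L\subseteq\mathcal L$ can be *pushed* sideways through parallel copies, as long as no edge leaves its band. It can always be pushed slightly in the direction of its germs. It then sweeps out a product $L\times J$, embedded over the interior of $J$, with one copy of $L$ for each germ of $J$. If these copies are whole leaves, we call the product a *family*.

**Lemma 2.** *The finite leaves of a band system can be partitioned into finitely many families.*

*Proof.* Let $E$ be the set of endpoints of the bases and of the components of $D$. A finite leaf remains a whole leaf when pushed, until one of its vertices reaches $E$.

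Only finitely many leaves contain a germ based in $E$. Let $F$ consist of $E$ and the base points of all vertices of the finite ones among these leaves. Then $F$ is finite. Let $(a,b)$ be a component of $D\setminus F$, and suppose that a germ of $[a,b]$ lies on a finite leaf. This leaf can be pushed across all of $[a,b]$, since reaching $E$ earlier would put a point of $(a,b)$ in $F$.

So the germs on finite leaves are exactly the germs of finitely many intervals. Each lies in a family, and by compactness finitely many families suffice. Subdivide them and discard repetitions. ∎

By subdividing further, we can make the interiors of the families avoid any given finite subset of $D$.

### 5.2. A complex for $G$

A *model* is a finite connected 2-complex $P$ with $\pi_1P=G$, built from:

- a finite, possibly disconnected, complex $V$;
- a band system whose sides are attached to $V$, where $D\cap V$ is finite and contains the endpoints of $D$ and of all bases;
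- finitely many *tubes* $L\times J$, attached to $V$ along $L\times\partial J$, where $L$ is a finite connected graph and $J$ is a nondegenerate interval.

We also require an equivariant map $f:\widetilde P\to T$. It must be constant on each lift of a component of $V$, of a fibre, or of a graph $L\times\{x\}$. It must be isometric on each lift of a component of $D$ or of an interval $\{y\}\times J$.

The components of $D\setminus V$ are called *horizontal cells*. We may always subdivide a band along a fibre, adding that fibre to $V$.

Models exist. Take a finite triangular presentation complex and a point $y\in T$. Map the edge of each generator $s$ equivariantly to $[y,sy]$, constantly near its ends and isometrically on a middle interval. The middle intervals of positive length form $D$, and the rest of the 1-skeleton goes into $V$. The boundary of each triangle maps to a possibly degenerate tripod. Fill the triangle with one band for each nondegenerate leg, and put the remaining central disc into $V$.

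By Lemma 2, we may subdivide and regard all families of finite leaves as tubes, removing them from the band system. We then have a model in which every leaf is infinite.

**Lemma 3.** *In a model in which every leaf is infinite:*

(a) *every loop in a leaf is null-homotopic in $P$;*

(b) *for every $t>0$, all leaves of $\mathcal L_t$ are finite.*

*Proof.* (a) Suppose that a loop represents $c\ne1$. Pushing it across a small interval $J\subseteq D$ shows that $c$ fixes the arc $f(\widetilde J)$, for a suitable lift $\widetilde J$. The group $Z(c)$ fixes a point $p\in T$: either it is noncyclic, or it is cyclic and contains the elliptic element $c$. Shrink $J$ so that distance to $p$ is strictly monotone along $f(\widetilde J)$.

If two germs of $J$ lie on one leaf, some $g\in G$ takes the image of one in $f(\widetilde J)$ to the image of the other. Then $c$ and $gcg^{-1}$ fix a common arc, so they commute. By malnormality $g\in Z(c)$. Thus $g$ preserves distance to $p$, and the two germs are equal.

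So each leaf meets $J$ at most once. Fix $N$. Each germ of $J$ lies in a connected subgraph with $N$ vertices, which can be pushed slightly. By compactness, $J$ can be cut into finitely many intervals, each with $N$ parallel copies in $D$. All these copies have disjoint interiors, since each leaf meets $J$ at most once. Hence $N|J|\le|D|$ for every $N$, which is absurd.

(b) An infinite leaf of $\mathcal L_t$ contains germs of one sign based at distinct points $x_n$, which lie in one component of $D$ and converge to a point $x$. Put $\epsilon_n=x_{n+1}-x_n$, so that $0\ne\epsilon_n\to0$. A path in $\mathcal L_t$ from the $n$th germ to the next can be pushed a distance $t$ either way in $\mathcal L$. For large $n$, it therefore carries $J=[x-t/2,x+t/2]$ to $J+\epsilon_n$ by translation.

Close this path up along $D$ to get $g_n\in G$. This element shifts a subarc of $f(\widetilde J)$ along itself by $|\epsilon_n|$, so it is hyperbolic with translation length $|\epsilon_n|$. For large $m$ and $n$, the commutator of the two translations is defined near $x$ and is the identity there. So $[g_m,g_n]$ is represented by a loop in a leaf, and is trivial by (a).

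Thus the $g_n$ with $n$ large generate an abelian group with no fixed point in $T$. By hypothesis this group is cyclic. But a cyclic group cannot have arbitrarily small positive translation lengths. ∎

### 5.3. Making the leaves into trees

**Lemma 4.** *There is a model in which $\mathcal L$ is a forest.*

*Proof.* Start with a model in which every leaf is infinite. The *margin* of an edge $x^\pm$ of a band $I\times[0,1]$ is the distance from $x\pm\eta$ to $\partial I$. The middle fibre divides each band into two halves; number all these half-bands. An edge is determined by its margin and its half-band. Order the edges of $\mathcal L$ by margin, breaking ties by the numbering.

Call an edge *redundant* if it is the least edge of some embedded cycle, and *kept* otherwise. The kept edges form a forest.

*Claim 1: the ends of every edge are joined by a path of kept edges.*

An edge for which this fails is redundant, and a cycle in which it is least contains another edge for which it fails. We obtain an infinite sequence $e_1<e_2<\cdots$, where $e_{i+1}$ lies on a cycle with least edge $e_i$. Only finitely many edges are based at sides of bands. So from some point on these cycles all lie in $\mathcal L_t$, for a single $t>0$. Consecutive cycles meet, so they lie in one leaf of $\mathcal L_t$. This contradicts Lemma 3(b).

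*Claim 2: every edge $e$ is a germ of a sub-band whose edges are all redundant or all kept.*

Pushing a finite subgraph slightly in the direction of its germs preserves the order of its edges. This proves the claim if $e$ is redundant.

Suppose that $e$ is kept and is based at distance $r>0$ from the nearer side. Take $0<t<r$. For $e$ and nearby edges, redundancy is decided within their leaves in $\mathcal L_t$. The leaf of $e$ there is finite, so a slight push gives whole leaves with the same ordering. The nearby edges are therefore kept.

Suppose finally that $e$ is kept and is based at a side. We show that its whole half-band is kept. Otherwise some $e'$ in this half-band is least in a cycle. Push the cycle until $e'$ becomes $e$. The margin of $e'$ decreases at unit speed, and no other margin decreases faster, so no edge leaves its band. Another edge can finish tied with $e$ only if it started tied with $e'$ and stayed in its own half-band. Hence $e$ is least in the pushed cycle, a contradiction.

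By Claim 2 and compactness, we can subdivide so that each band is entirely redundant or entirely kept. By Claim 1 and compactness, we can subdivide further so that each redundant band $J\times[0,1]$ has the following property: the ends of its fibres are joined by parallel paths $\gamma_x$, $x\in J$, running through kept bands.

For each $x\in\partial J$, the side over $x$ and the path $\gamma_x$ form a loop, which is null-homotopic by Lemma 3(a). Subdivide so that these finitely many loops lie in $V$, and attach a disc to $V$ along each. This does not change $\pi_1P$, and $f$ extends constantly over each lifted disc.

The boundary of each redundant band is now null-homotopic through its two discs and the paths $\gamma_x$. This null-homotopy avoids the interiors of all redundant bands. We may therefore delete these interiors without changing $\pi_1P$. ∎

### 5.4. Finding the surface

Take a model as in Lemma 4, and count bases with multiplicity. If a horizontal cell lies in exactly one base, remove it together with the interior of that band. This is an elementary collapse of $P$. If a horizontal cell lies in no base, remove it from $D$ and regard it as a tube with $L$ a point.

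Each operation reduces the number of horizontal cells, so the process stops. Now $\mathcal L$ is a forest, possibly empty, in which every vertex has degree at least two. Its leaves are infinite, so Lemma 3 applies again.

By Lemmas 2 and 3(b), $\mathcal L_t$ is partitioned into finitely many families $L\times J$ in which $L$ is a finite tree. A finite tree has fewer edges than vertices. Multiplying by $|J|$ and summing shows that the shaved bands have total width at most $|D|$. Letting $t\to0$, we find that the bases have total length at most $2|D|$. Since they cover $D$ at least twice, **every horizontal cell lies in exactly two bases.**

View each band as a polygon, blowing up to an arc each point of $V$ in the interior of a base. Glue these polygons in pairs along the horizontal cells. The result is a compact surface $\Sigma$, each component of which has nonempty boundary. The complex $P$ is obtained from $V$ by attaching the tubes, and attaching $\Sigma$ along $\partial\Sigma$.

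Cut $P$ across the tubes and along curves parallel to $\partial\Sigma$. The dual tree in $\widetilde P$ gives a splitting of $G$. An edge group coming from $\partial\Sigma$ is cyclic, and one coming from a tube fixes an arc of $T$. So the splitting is abelian. Its vertex groups are the images in $G$ of the fundamental groups of the components of $V$ and of $\Sigma$. We do not need these fundamental groups to inject.

The vertex groups coming from $V$ fix points of $T$. Choose any finite generating sets for them.

### 5.5. Shrinking the surface

Let $b$ be the number of bands, and let $t>0$ be less than half of every width. The leaves of $\mathcal L_t$ are now finite segments or points. Partition them into finitely many families whose interiors avoid $V$.

The families of segments and the $2b$ shaved strips cut $\Sigma$ into rectangles. An end of a segment has lost an edge in the shaving, so all horizontal sides of these rectangles lie in bases of the shaved strips. The 1-skeleton $\Theta$ of this decomposition thus consists of $\partial\Sigma$, finitely many fibres, and horizontal intervals of total length at most $4bt$.

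Let $\Sigma_0$ be a component of $\Sigma$. Collapse its rectangles one at a time, starting from the boundary, to obtain a spine contained in $\Theta$. Contracting a maximal tree of the spine presents $\Sigma_0$ as a disc with possibly twisted ribbons attached. The ribbons determine a basis $B_t$ of $\pi_1\Sigma_0$, whose loops cross each edge of $\Theta$ at most twice. The map $f$ is constant along lifts of fibres and of boundary components. Using the same notation for images in $G$, we get
$$\lambda_T(B_t)\le8bt.\tag{6}$$

There are only finitely many ways to attach $1-\chi(\Sigma_0)$ ribbons to a disc. So, up to conjugation, the bases $B_t$ lie in finitely many orbits of $\operatorname{Homeo}(\Sigma_0)$. By (F3), they lie in finitely many orbits of the group generated by twists. Along some sequence $t\to0$, each $B_t$ is therefore conjugate to the image of one fixed basis $B$ under a product of twists. Choose the sequence to work for all components of $\Sigma$, and use these fixed bases as generating sets for the surface vertex groups.

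A twist in the interior of $\Sigma$ extends by the identity to a homeomorphism of $P$. Its curve has an annular neighbourhood in $P$, and so defines a splitting of $G$ over a cyclic or trivial group. Up to an inner automorphism, the homeomorphism induces a Dehn twist of that splitting.

We obtain elements $\alpha_t\in\operatorname{Tw}(G)$ that send each $B$ to a conjugate of the corresponding $B_t$, and act by conjugation on each vertex group coming from $V$. By (6),
$$\max_j\lambda_T(\alpha_t(S_j))\le8bt\longrightarrow0.$$
This proves Proposition A and completes the proof of the Theorem. ∎
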